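\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=green!50!black]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{protocol}{Protocol}
\DeclareMathOperator{\plu}{plu}
\DeclareMathOperator{\soc}{sc}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Better Metric Distortion from Approval Ballots,\\ With and Without Plurality Polls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frank and Peters showed that approval voting has metric distortion $2+\sqrt5\simeq4.236$ when every voter approves her shortest prefix that carries a suitable share of a plurality poll. They also showed that no anonymous sincere protocol does better. We improve their result in three ways. First, giving different shares to different voters lowers the distortion of the approval winner to $3+2/\sqrt3+o(1)\simeq4.155$, and no choice of shares gets below $4$ in large electorates. Second, with $T$ nested ballots per voter and a veto-based count, the distortion is $3+\Theta(1/T)$, which tends to the optimum for deterministic rules. Third, the poll can be dropped: one round of $\mathcal O(m\log(1/\eps))$ pairwise comparisons per voter gives distortion $2+\sqrt5+\eps$ for $m$ candidates. This answers a question of Ebadian, Halpern, and Micha, for which the best known bound was $\mathcal O(\log m)$. We also show that one round of $o(m\log m)$ comparisons cannot give distortion below $4$.
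\end{abstract}

\section{Introduction}
In the metric distortion framework, voters and candidates are points of an unknown metric space, and voters prefer nearer candidates. A voting rule is judged by the worst-case ratio between the total distance of the voters to its winner and their total distance to the best candidate. With complete rankings, the best ratio that a deterministic rule can guarantee is $3$ \citep{ABE,GHS,KK22}. It is less clear how close to $3$ one can get with simpler ballots.

For approval ballots, the answer depends on where voters draw the line between approved and disapproved candidates. \citet{FP} proposed to draw it using a \emph{plurality poll}, which announces how many voters rank each candidate first. In their $k$-plurality approval protocol, a voter goes down her ranking until she has collected a share $k$ of the poll. They proved that the resulting distortion is $\max\bigl(\frac{2-k}{k},\frac{3-k}{1-k}\bigr)$, whose minimum is $2+\sqrt5$, and that this is optimal among sincere protocols that are anonymous in their sense.

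We ask three questions about this result. Is the barrier at $2+\sqrt5$ due to approval voting or to anonymity? Can ballots of this kind approach distortion $3$? And is the poll needed?

\subsection{Our Contribution}
We first keep the poll, the single sincere ballot, and the election of an approval winner, and only let the threshold depend on the voter. For $n\ge7$ voters, this gives distortion at most $3+2\sqrt{(n+1)/(3n)}<2+\sqrt5$ (Corollary~\ref{cor:main}). Two thresholds already help: if one voter in five uses $\frac12$ and the others use $\frac38$, the distortion is at most $4.2$. The main new step is to compare the approval score of the winner with an average over candidates near the optimum. We also show that distortion $3$ is out of reach here, since no thresholds beat $4$ asymptotically (Theorem~\ref{thm:one-lower}).

Next, we let each voter submit her ballots for $T$ equally spaced values of $k$. A variant of Plurality Veto then has distortion at most $3+8/(T-1)$ (Theorem~\ref{thm:nested}), and no way of counting these ballots beats $3+2/T$ (Theorem~\ref{thm:nested-lower}). For fixed $T$, the protocol needs two rounds and $\mathcal O(m)$ comparisons per voter, just like $k$-plurality approval. With these resources, the distortion thus drops from $2+\sqrt5$ to $3+\eps$, which is optimal up to $\eps$.

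Finally, we remove the poll. If voters report their top sets of geometrically growing sizes, one round of $\mathcal O(m)$ comparisons per voter gives distortion $2+\sqrt5+\eps$ (Theorem~\ref{thm:nopoll}). Whether any constant is possible in this setting was asked by \citet{EHM} and again by \citet{FP}. Getting below $4$ in one round takes $\Omega(m\log m)$ comparisons (Theorem~\ref{thm:nopoll-lower}), so a second round provably helps. Table~\ref{tab} collects the bounds. In the second and fourth rows, we have not closed the gap.

\begin{table}[t]
\centering
\begin{tabular}{llcc}
Poll & Elicited from each voter & Lower bound & Upper bound\\\hline
yes & one ballot, anonymous \citep{FP} & $2+\sqrt5$ & $2+\sqrt5$\\
yes & one ballot, personal threshold & $4$ & $3+2/\sqrt3$\\
yes & $T$ ballots, equally spaced thresholds & $3+2/T$ & $3+8/(T-1)$\\
no & one round of $\mathcal O(m)$ comparisons & $4$ & $2+\sqrt5+\eps$
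\end{tabular}
\caption{Distortion bounds. The first two rows elect an approval winner. The second row is for $n\to\infty$.}\label{tab}
\end{table}

\subsection{Related Work}
The closest work is that of \citet{FP}. Besides their protocol, we use their averaging bound on the winner's score and their partition of the voters according to two candidates. They also proved the bound $2+\sqrt5$ for fallback bargaining \citep{BK} with a suitable quota. Our poll-free protocol is a version of that rule which skips most ranks. Their analysis builds on \citet{MW}. Ours instead uses the biased metrics of \citet{CR} and the integration over distance levels of \citet{CRWW}. Approval voting with distance-based thresholds was studied by \citet{PS}.

Our count for nested ballots adapts Plurality Veto \citep{KK22}, of which \citet{KK23} gave a continuous version. The difficulty in our setting is that candidates who look tied on a ballot may be at very different distances from the voter.

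Regarding elicitation, \citet{AFP} showed that a knockout tournament has distortion $\mathcal O(\log m)$, and \citet{EHM} studied comparison queries under several restrictions on adaptivity. \citet{Kempe} proved that one round with a common $B$-bit encoding forces distortion $\Omega(m/B)$. Theorem~\ref{thm:nopoll} shows that $\Theta(m)$ bits per voter is therefore the right order for constant distortion. Recently, \citet{CCW} obtained distortion $2r-1$ in $r$ rounds with $\mathcal O(\log m+s^{1/(r-1)}\log s)$ bits per voter, where $s=\min(n,m)$. For two rounds and $n\ge m$, this is distortion $3$ with $\mathcal O(m\log m)$ bits per voter, whereas we get $3+\eps$ with $\mathcal O(m\log(1/\eps))$ bits.

\section{Preliminaries and Notation}
There are $n$ voters $N=[n]$ and a set $C$ of $m$ candidates. Voter $i$ has a strict ranking $\succ_i$, and $c\succsim_i c'$ means $c\succ_i c'$ or $c=c'$. The number of voters ranking $c$ first is $\plu(c)$. We put $p(c)=\plu(c)/n$ and call $p(S)=\sum_{c\in S}p(c)$ the \emph{mass} of $S\subseteq C$. For $k\in(0,1]$, the \emph{$k$-ballot} of a voter is the shortest prefix of her ranking with mass at least $k$. An \emph{approval winner} is a candidate on the largest number of ballots. The \emph{share} of a set of voters is its size divided by $n$.

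A pseudo-metric $d$ on $N\cup C$ is \emph{consistent} if $c\succ_i c'$ implies $d(i,c)\le d(i,c')$. The social cost of $c$ is $\soc(c)=\sum_i d(i,c)$. The \emph{distortion} of a candidate $a$ is the supremum of $\soc(a)/\min_b\soc(b)$ over consistent $d$. The distortion of a protocol is the supremum over all profiles and all of its winners. We write $z^+=\max(z,0)$ and $\varphi=(1+\sqrt5)/2$.

In each upper bound, we fix a winner $a$, a candidate $b$, and a consistent $d$, and we set
\[
x_c=d(b,c),\qquad D=x_a,\qquad g_i=2d(i,b),\qquad h_i=\min\{x_c: a\succsim_i c\}.
\]
Let $G$ and $H$ be the averages of $g_i$ and $h_i$ over the voters. Note that $0\le h_i\le D$, and that $h_i=0$ if $a\succsim_i b$. The next two lemmas restate the biased-metric method of \citet{CR}.

\begin{lemma}\label{lem:basic}
If $c\succsim_i c'$, then $g_i\ge x_c-x_{c'}$. In particular, $g_i+h_i\ge D$, and $g_i\ge x_c$ whenever $c\succsim_i b$. If $H\le\lambda G$, then $\soc(a)\le(1+2\lambda)\soc(b)$.
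\end{lemma}
\begin{proof}
The first claim follows from $x_c\le d(i,b)+d(i,c)\le d(i,b)+d(i,c')\le g_i+x_{c'}$. If $c$ attains the minimum in $h_i$, then $d(i,a)\le d(i,c)\le d(i,b)+h_i$. Summing over the voters gives the last claim.
\end{proof}

\begin{lemma}\label{lem:converse}
Let $x\colon C\to\mathbb R_{\ge0}$ be any function with $x_b=0$ for some $b$. Put $g_i=\max\{x_c-x_{c'}:c\succsim_i c'\}$ and define $h_i$, $G$, and $H$ as above. If $G>0$, then $a$ has distortion at least $1+2H/G$.
\end{lemma}
\begin{proof}
Set $d(i,c)=g_i/2+\min\{x_{c'}:c\succsim_i c'\}$. These distances respect the rankings, and they satisfy $\max(g_i/2,\,x_c-g_i/2)\le d(i,c)\le x_c+g_i/2$. Hence $d(i,c)\le d(i,c')+d(j,c')+d(j,c)$ for all $i,j,c,c'$, so shortest paths extend them to a pseudo-metric. In it, $d(i,b)=g_i/2$ and $d(i,a)=g_i/2+h_i$.
\end{proof}

\section{Distortion Bounds for Personal Thresholds}
Our first protocol differs from $k$-plurality approval only in that each voter has her own threshold, fixed before the election.

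\begin{protocol}[Personal Plurality Approval]\label{prot:one}
Let $k_1,\dots,k_n\in(0,1]$.
\begin{enumerate}
\item Elicit the first choices and announce $p$.
\item Each voter $i$ submits her $k_i$-ballot $A_i$.
\item The winners are the approval winners.
\end{enumerate}
\end{protocol}

\begin{example}
Let five voters have the rankings $abcd$, $acbd$, $bcad$, $cbda$, and $dbca$, and let $k_1=\dots=k_4=\frac38$ and $k_5=\frac12$. The first four voters stop once they have collected two first choices, while the fifth needs three. The ballots are $\{a\}$, $\{a\}$, $\{b,c\}$, $\{c,b\}$, and $\{d,b,c\}$, so $b$ and $c$ win.
\end{example}

\subsection{Distortion Upper Bound}
Throughout this subsection, let $\lambda\in(1,\varphi]$ and $k=1-1/\lambda$, and assume the following.
\begin{itemize}
\item[(T1)] Every $k_i$ is at least $k$.
\item[(T2)] For every $\beta\ge k$, the share of voters with $k_i>\beta$ is at most $(1-\lambda\beta)^+$.
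\item[(T3)] The average of the $k_i$ is at least $2-\lambda$.
\end{itemize}
Note that (T2) implies $k_i\le1/\lambda$. Our goal is to show $H\le\lambda G$.

Let $\sigma$ be the share of voters approving the winner $a$. No candidate has more approvals than $a$, so for every nonnegative measure $\nu$ on $C$,
\begin{equation}\label{eq:avg}
\frac1n\sum_i\nu(A_i)\le\sigma\,\nu(C).
\end{equation}
Taking $\nu=p$ and using (T3) gives $\sigma\ge2-\lambda$.

For a \emph{level} $t\ge0$, let $I_t=\{c:x_c\le t\}$ and $\beta(t)=p(I_t)$. Let $\delta(t)$ and $\gamma(t)$ be the shares of voters with $h_i>t$ and with $g_i>t$, respectively. Note that $h_i>t$ holds exactly if voter $i$ ranks all of $I_t$ above $a$.

\begin{lemma}\label{lem:tails}
For every $t$, we have $\gamma(t)\ge1-\beta(t)$ and $\delta(t)\le\max\{\lambda(1-\beta(t)),\,\lambda-1\}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}, a voter whose first choice is outside $I_t$ has $g_i>t$. This proves the first bound. The second is trivial if $\beta(t)<k$, because then $\lambda(1-\beta(t))>1$. So let $\beta(t)\ge k$. A voter with $h_i>t$ who approves $a$ has not reached her threshold on $I_t$, so $k_i>\beta(t)$. By (T2), $\delta(t)\le1-\sigma+(1-\lambda\beta(t))^+\le\lambda-1+(1-\lambda\beta(t))^+$, which is the claimed bound.
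\end{proof}

We pair each level $t\in[0,D/2)$ with $\bar t=D-t$ and put
\[
\Delta_i(t)=\one[h_i>t]+\one[h_i>\bar t\,]-\lambda\,\one[g_i>t]-\lambda\,\one[g_i>\bar t\,].
\]
If $\Delta(t)$ denotes the average of $\Delta_i(t)$, then $H-\lambda G\le\int_0^{D/2}\Delta(t)\,dt$. We ignore the finitely many $t$ for which $t$ or $\bar t$ equals some $g_i$. Then $g_i+h_i\ge D$ yields
\begin{equation}\label{eq:pair}
h_i\le\bar t\ \Longrightarrow\ g_i>t,\qquad\qquad h_i\le t\ \Longrightarrow\ g_i>\bar t.
\end{equation}
Call $t$ \emph{critical} if $\beta(t)\le1-1/\lambda^2$ and $\beta(\bar t)\ge1/\lambda$. Since $\beta$ is nondecreasing, the critical levels form a possibly empty initial interval. Let $L\in[0,D/2]$ be its length. The other levels can be handled one at a time.

\begin{lemma}\label{lem:noncrit}
If $t$ is not critical, then $\Delta(t)\le0$.
\end{lemma}
\begin{proof}
If $\beta(\bar t)<1/\lambda$, then also $\beta(t)<1/\lambda$, and Lemma~\ref{lem:tails} gives $\delta\le\lambda(1-\beta)\le\lambda\gamma$ at both levels. Otherwise, $\beta(\bar t)\ge1/\lambda$ and $\beta(t)>1-1/\lambda^2$. Then $\delta(\bar t)\le\lambda-1$ and $\delta(t)\le\max(1/\lambda,\lambda-1)=1/\lambda$. By \eqref{eq:pair}, $\gamma(t)+\gamma(\bar t)\ge2-\delta(t)-\delta(\bar t)$. Therefore
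\[
\Delta(t)\le(1+\lambda)\Bigl(\lambda-1+\frac1\lambda\Bigr)-2\lambda=\frac{(\lambda-1)(\lambda^2-\lambda-1)}{\lambda}\le0.\qedhere
\]
\end{proof}

At the critical levels, we use that voters close to $b$ approve many candidates close to $b$, while none of these candidates beats $a$. For $t<L$, let $\nu_t$ be the point mass at $b$ if $\beta(t)<k$, and let it be $p$ conditioned on $I_t$ otherwise. The measure $\nu=\int_0^L\nu_t\,dt$ has total weight $L$.

\begin{lemma}\label{lem:credit}
Every voter $i$ satisfies $\nu(A_i)\ge\frac{\lambda}{1+\lambda}(L-g_i)^+$.
\end{lemma}
\begin{proof}
Let $P$ be the $k$-ballot of $i$, so $P\subseteq A_i$ by (T1). Call $t<L$ \emph{good} if $\nu_t(P)\ge\lambda/(1+\lambda)$. It suffices to show that the levels which are not good lie in an interval of length $g_i$. If $P\subseteq I_t$, then $\beta(t)\ge k$, and $t$ is good because
\[
\nu_t(P)\ge\frac{k}{\beta(t)}\ge\frac{1-1/\lambda}{1-1/\lambda^2}=\frac{\lambda}{1+\lambda}.
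\]
If $b\notin P$, then all of $P$ is ranked above $b$. So $P\subseteq I_{g_i}$ by Lemma~\ref{lem:basic}, and every $t\ge g_i$ is good.

Now let $b\in P$, and let $q$ be the least level with $\beta(q)\ge k$. Every $t<q$ is good, since $\nu_t(P)=1$. Without its last element, $P$ has mass less than $k$. Hence some member of $I_q$ is ranked weakly below all of $P$. By Lemma~\ref{lem:basic}, $P\subseteq I_{q+g_i}$, so every $t\ge q+g_i$ is good as well.
\end{proof}

\begin{lemma}\label{lem:crit}
We have $\int_0^L\Delta(t)\,dt\le0$.
\end{lemma}
\begin{proof}
Suppose that $i$ approves $a$, and let $t<L$. Since $\beta(\bar t)\ge1/\lambda\ge k_i$, we have $h_i\le\bar t$, and so $g_i>t$. If $h_i>t$, then $\Delta_i(t)\le1-\lambda$ and $I_t\subseteq A_i$, so that $\nu_t(A_i)=1$. If $h_i\le t$, then $\Delta_i(t)=-2\lambda$ by \eqref{eq:pair}. In both cases $\Delta_i(t)\le-2\lambda+(1+\lambda)\nu_t(A_i)$, and thus
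\[
\int_0^L\Delta_i(t)\,dt\le-2\lambda L+(1+\lambda)\nu(A_i).
\]
For a voter who does not approve $a$, we use $\Delta_i(t)\le2-\lambda+\lambda\one[g_i\le t]$ and Lemma~\ref{lem:credit} to get
\[
\int_0^L\Delta_i(t)\,dt\le(2-\lambda)L+\lambda(L-g_i)^+\le(2-\lambda)L+(1+\lambda)\nu(A_i).
\]
Averaging over the voters and applying \eqref{eq:avg} gives
\[
\int_0^L\Delta(t)\,dt\le\bigl(-2\lambda\sigma+(2-\lambda)(1-\sigma)+(1+\lambda)\sigma\bigr)L=(2-\lambda-\sigma)L\le0.\qedhere
\]
\end{proof}

Lemmas~\ref{lem:noncrit} and~\ref{lem:crit} show that $H\le\lambda G$. By Lemma~\ref{lem:basic}, we have proved the following.

\begin{theorem}\label{thm:one}
If the thresholds satisfy (T1)--(T3) for some $\lambda\in(1,\varphi]$, then every winner of Protocol~\ref{prot:one} has distortion at most $1+2\lambda$.
\end{theorem}

Taking $\lambda=\varphi$ and all $k_i=(3-\sqrt5)/2$ recovers the bound of \citet{FP}. Unequal thresholds allow a smaller $\lambda$.

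\begin{corollary}\label{cor:main}
Let $n\ge7$ and $\lambda=1+\sqrt{(n+1)/(3n)}$. With $k_i=\frac1\lambda\max\bigl\{\lambda-1,\frac{i-1}n\bigr\}$, Protocol~\ref{prot:one} has distortion at most
\[
3+2\sqrt{\frac{n+1}{3n}}<2+\sqrt5,
\]
and this bound tends to $3+2/\sqrt3$. If $5$ divides $n$, then giving threshold $\frac12$ to $n/5$ voters and $\frac38$ to the others yields distortion at most $\frac{21}5$.
\end{corollary}
\begin{proof}
For $n\ge7$, we have $\frac32<\lambda<\varphi$. Condition (T1) is clear. For $\beta\ge k$, the inequality $k_i>\beta$ means $i-1>\lambda\beta n$, which gives (T2). Comparing a Riemann sum with its integral and using $1/n=3(\lambda-1)^2-1$, we get
\[
\frac\lambda n\sum_ik_i\ge\int_0^1\max(\lambda-1,z)\,dz-\frac{2-\lambda}n\ge\frac{1+(\lambda-1)^2}2-\frac1{2n}=\lambda(2-\lambda),
\]
which is (T3). For the second claim, take $\lambda=\frac85$. Then $k=\frac38$, the average threshold is $\frac25$, and $\frac15\le1-\lambda\beta$ for $\beta<\frac12$.
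\end{proof}

\subsection{Distortion Lower Bound}
A different choice of thresholds cannot gain much more.

\begin{theorem}\label{thm:one-lower}
For every $\eps>0$ and all sufficiently large $n$, Protocol~\ref{prot:one} has distortion at least $4-\eps$, whatever the thresholds.
\end{theorem}
\begin{proof}
Assume that $\eps<1$ and that $k_1$ is the smallest threshold. Let $\kappa$ be the average threshold, and let $S(\beta)$ be the share of voters with $k_i>\beta$. In our profiles, each voter $i$ has her own first choice $c_i$, and the intended winner is $a=c_1$. It is understood that $c_i$ is moved to the top of each ranking described below. Unspecified orders are independent and uniformly random. By Hoeffding's inequality and a union bound, we may assume that all approval shares are within $o(1)$ of their expectations.

Call a voter \emph{trivial} if $k_i\le1/n$, so that she approves only $c_i$. If all nontrivial voters approve $a$, then $a$ wins. Indeed, every candidate has at most one trivial approver, and if any voter is trivial, then so is voter $1$.

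\textbf{Case 1:} $\kappa\le\frac12$. Add a candidate $b$ who is nobody's first choice. Let $Z$ consist of the $\lceil(\frac12+\frac\eps4)n\rceil$ voters other than voter $1$ with the largest thresholds. They rank $b\succ a\succ\text{rest}$, and the other voters rank $\text{rest}\succ b\succ a$. Whoever approves $b$ also approves $a$, and each $c_j\ne a$ has approval share at most $\kappa+o(1)$. Either all of $Z$ or all nontrivial voters approve $a$, so $a$ wins. Let $x_b=0$, $x_a=2$, and $x=1$ elsewhere. For $i\ne1$, we have $g_i=1$, with $h_i=1$ in $Z$ and $h_i=2$ outside $Z$. Lemma~\ref{lem:converse} gives distortion at least $4-\eps/2-o(1)$.

\textbf{Case 2:} $\kappa>\frac12$. Put $y(\beta)=(3\beta-1)/2$. Some $\beta\in\{\frac13,\frac12,\frac35\}$ satisfies
\begin{equation}\label{eq:choice}
S(\beta)+y(\beta)\ge\kappa+\tfrac1{40}.
\end{equation}
Otherwise, $\kappa\le\frac13+\frac16S(\frac13)+\frac1{10}S(\frac12)+\frac25S(\frac35)<\frac23\kappa+0.165$, contradicting $\kappa>\frac12$. Take the least such $\beta$ and write $S=S(\beta)$ and $y=y(\beta)$. Call a voter \emph{high} if $k_i>\beta$ and \emph{low} otherwise.

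Among the voters other than voter $1$, choose a set $F$ of size $\lfloor\beta n\rfloor-1$, taking high voters first and then low voters in increasing order of threshold. Let $Z$ consist of voter $1$ and $\lfloor yn\rfloor$ further voters outside $F$, taking low voters first, in decreasing order of threshold. Let $I=\{c_i:i\in F\}$ and $J=C\setminus(I\cup\{a\})$, so that $|J|\ge(1-\beta)n$. High voters outside $Z$ and all voters in $F$ rank $I\succ a\succ J$. Voters in $Z$ rank $a\succ J\succ I$, and the remaining voters rank $J\succ I\succ a$. In the last two groups, each voter independently swaps the blocks $I$ and $J$ with a probability $\theta$ chosen below.

Let $x=0$ on $I$ and $x=1$ elsewhere. Then $g_i=0$ in $F$, $g_i\le1$ for everyone, and $h_i=1$ outside $Z$. So $a$ has distortion at least $1+2\frac{1-y}{1-\beta}-o(1)=4-o(1)$. It remains to make $a$ win.

All high voters and all nontrivial voters in $Z$ approve $a$. If $Z\setminus\{1\}$ contains a high or a trivial voter, then all nontrivial voters approve $a$ by the choice of $F$ and $Z$, and we are done. Otherwise, $a$ has approval share at least $S+y-o(1)$, which exceeds $\kappa$ by \eqref{eq:choice}. Up to $o(1)$, all members of $I$ have the same expected share $s_I$, all members of $J$ have the same expected share $s_J$, and $\beta s_I+(1-\beta)s_J=\kappa$. For $\theta=1$, we have $s_I\ge s_J-o(1)$. If $s_I<s_J$ for $\theta=0$, then by continuity some $\theta$ makes both equal to $\kappa+o(1)$, and $a$ wins. Otherwise we take $\theta=0$. Then $s_J\le\kappa+o(1)$, and only $I$ needs to be checked.
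\begin{itemize}
\item If $\beta=\frac13$, then $S>\frac13$, so $F$ has only high voters. Everyone who approves a member of $I$ is high and hence approves $a$.
\item If $\beta=\frac12$, then only high voters and voters in $F$ approve members of $I$. So $s_I\le\max(S,\frac12)+o(1)$, which is below $S+\frac14$ by a constant.
\item If $\beta=\frac35$, then $S\ge\kappa-\frac38>\frac18$, so the low voters in $F$ have share at most $(\frac35-S)^+\le\frac{19}{40}$. Since \eqref{eq:choice} fails at $\frac13$, the voters with $k_i\le\frac13$ have share above $\frac{39}{40}-\kappa\ge\frac35-S$. Hence all low voters in $F$ have $k_i\le\frac13$. Up to $o(1)$, each of them approves at most $\frac59$ of $I$, and each low voter outside $F$ approves at most $\frac13$ of $I$. Thus $s_I\le S+\frac{19}{40}\cdot\frac59+\frac25\cdot\frac13+o(1)=S+\frac{143}{360}+o(1)$, which is below $S+\frac25$ by a constant.\qedhere
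\end{itemize}
\end{proof}

\section{Distortion Bounds for Nested Ballots}
To approach distortion $3$, we ask every voter for the same $T\ge2$ ballots. Let $A_i^\ell$ be the $\frac{\ell}{T+1}$-ballot of voter $i$ for $\ell\in[T]$, and put $A_i^0=\emptyset$ and $A_i^{T+1}=C$. The nonempty differences $A_i^\ell\setminus A_i^{\ell-1}$ cut her ranking into intervals.

The interval with $\ell=T+1$ has mass at most $\frac1{T+1}$. Every other interval has mass less than $\frac1{T+1}$ once its last element is removed. If such an interval contains a candidate of mass at least $\frac1{T+1}$, then this candidate must be its last element, and we split it off. We call the resulting intervals the \emph{classes} of $i$. They can be read off from her ballots and the poll, and every class with at least two candidates has mass at most $\eta=\frac2{T+1}$.

\begin{protocol}[Nested Plurality Approval]\label{prot:nested}
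Let $T\ge2$.
\begin{enumerate}
\item Elicit the first choices, announce $p$, and elicit $A_i^1,\dots,A_i^T$ from each voter $i$.
\item Give each candidate $c$ the score $\plu(c)$, and call $c$ \emph{alive} while its score is positive.
\item Process the voters one after another. Each removes one unit of score, continuously. At every moment, she removes score from the alive members of her worst class that has an alive member, at rates proportional to $p$.
\item The winners are the candidates whose scores reach zero last.
\end{enumerate}
\end{protocol}

The last three steps need no further input from the voters. The total score is $n$, so a winner is alive until the last voter finishes. The proportional rates ensure that little score is removed by voters who cannot separate their target from the winner.

\begin{theorem}\label{thm:nested}
Protocol~\ref{prot:nested} has distortion at most $3+8/(T-1)$. It needs two rounds and $\mathcal O(m\log T)$ pairwise comparisons per voter.
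\end{theorem}
\begin{proof}
Call a removal \emph{tied} if it is made from a class that contains the winner $a$ and has at least two members. Let $\tau n$ be the total amount of tied removal. During tied removal, at least a fraction $p(a)/\eta$ of the removed score comes from $a$. As $a$ starts with score $p(a)n>0$, we get $\tau\le\eta$.

Let $u_i\in[0,1]$ be the amount of untied removal by voter $i$, and put $H_0=\frac1n\sum_iu_ih_i$. If $i$ makes an untied removal from $c$, then either $c=a$, or $a$ is in a better class than $c$ because $a$ is alive. Either way, $h_i\le x_c$. Applying Lemma~\ref{lem:basic} to the first choices, we obtain
\[
H_0\le\sum_cp(c)x_c\le G.
\]
Averaging $g_i+h_i\ge D$ with the weights $u_i$ gives $(1-\tau)D\le G+H_0\le2G$. Hence
\[
H\le H_0+\tau D\le\Bigl(1+\frac{2\eta}{1-\eta}\Bigr)G,
\]
and the distortion is at most $3+4\eta/(1-\eta)=3+8/(T-1)$.

A first choice takes $m-1$ comparisons, and a single ballot takes $\mathcal O(m)$ by weighted selection \citep[Theorem~1]{FP}. We compute the ballot for the middle threshold and then recurse inside and outside it. Each of the $\mathcal O(\log T)$ layers of the recursion uses $\mathcal O(m)$ comparisons.
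\end{proof}

The rate $1/T$ is correct for these ballots. The following proof adapts a construction of \citet{FP} to arbitrary ways of counting.

\begin{theorem}\label{thm:nested-lower}
Every deterministic rule that sees only the first choices and the ballots $A_i^1,\dots,A_i^T$ has distortion at least $3+2/T$.
\end{theorem}
\begin{proof}
Let the voters have distinct first choices, let $m=n=s(T+1)$ with $s\ge3$, and fix a set $K$ of $s-1$ candidates. After her first choice, each voter ranks the rest of $K$ and then all remaining candidates. Every $A_i^1$ contains $K$, so the rule cannot see how a voter orders $K$ below her first choice. Let $a$ be the winner and $I=K\setminus\{a\}$. We may thus assume that all voters but one rank all of $I$ above $a$. Let $x=0$ on $I$ and $x=1$ elsewhere. Then $h_i=1$ for $n-1$ voters, and $g_i=0$ for the at least $s-2$ voters whose first choice is in $I$. Lemma~\ref{lem:converse} gives distortion at least $1+2\frac{n-1}{n-s+2}$, which tends to $3+2/T$ as $s\to\infty$.
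\end{proof}

\section{Voting Without a Poll}
In a \emph{one-round protocol}, each voter answers a sequence of pairwise comparisons. The next query may depend on her identity and her own earlier answers, but not on the answers of others. The winner is a deterministic function of all answers. We call the first $r$ candidates in a voter's ranking her \emph{top $r$}.

\begin{protocol}[Geometric Fallback]\label{prot:nopoll}
Let $\eps\in(0,\frac15]$ and $k=(3-\sqrt5)/2$. Put $r_1=1$ and $r_{\ell+1}=\min\{m,\lceil(1+\eps)r_\ell\rceil\}$.
\begin{enumerate}
\item Each voter reports her top $r_\ell$, as an unordered set, for every $\ell$.
\item Let $R$ be the least $r_\ell$ such that some candidate is in the top $r_\ell$ of at least $kn$ voters.
\item The winners are the approval winners when every voter approves her top $R$.
\end{enumerate}
\end{protocol}

\subsection{Distortion Upper Bound}
Because ranks are skipped, $b$ may have many approvals just before rank $R$. We make up for this by also counting the approvals of the other candidates near $b$.

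\begin{theorem}\label{thm:nopoll}
Protocol~\ref{prot:nopoll} is a one-round protocol with $\mathcal O(m\log(1/\eps))$ comparisons per voter and distortion at most $2+\sqrt5+8\eps$.
\end{theorem}
\begin{proof}
Repeated halving by linear-time selection \citep{BFPRT} finds the top $2^j$ for all $j$ with $\mathcal O(m)$ comparisons. Each range $(2^j,2^{j+1}]$ contains $\mathcal O(1/\eps)$ of the $r_\ell$. Recursing on the middle one finds these top sets with $\mathcal O(2^j\log(1/\eps))$ further comparisons. Summing over $j$ proves the first claim.

For the distortion, ``approve'' refers to the top $R$. Partition the voters into $N_{ab}$, $N_a$, $N_b$, and $N_\emptyset$ according to which of $a$ and $b$ they approve. Then $|N_a|\ge|N_b|$, and the share $\sigma$ of voters approving $a$ is at least $k$. Sort the values $x_c$ as $0=x^{(1)}\le\dots\le x^{(m)}$ and put $q=x^{(R)}$. A voter who approves $a$ ranks fewer than $R$ candidates above it, so $h_i\le q$. A voter who does not approve $b$ ranks at least $R$ candidates above it. Lemma~\ref{lem:basic} now gives
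\begin{equation}\label{eq:classes}
g_i\ge D-q\ \text{ on }N_{ab},\qquad g_i\ge D\ \text{ on }N_a,\qquad g_i\ge q\ \text{ on }N_\emptyset.
\end{equation}
Moreover, $H\le\sigma q+(1-\sigma)D$.

\textbf{Case 1:} $D\ge2q$. By \eqref{eq:classes} and $|N_a|\ge|N_b|$, we have $G\ge\sigma(D-q)+(1-\sigma)q=q+\sigma(D-2q)$. On the other hand, $H\le(2-\sigma)q+(1-\sigma)(D-2q)$. Since $2-k=(1-k)/k=\varphi$, it follows that $H\le\varphi G$.

\textbf{Case 2:} $D<2q$. Then $q>0$, so $R>1$. Let $r$ be the term preceding $R$ in the sequence $(r_\ell)$, so that $R-1\le(1+\eps)r$. Let $K_0\subseteq K$ consist of the first $r$ and the first $R-1$ candidates in the sorted order, and put $q_0=x^{(r)}$. Let $B$ be the set of voters with $b$ in their top $r$. Let $Y$ be the set of voters whose top $r$ contains at least $(1-\eps)r$ members of $K$. Every candidate is in the top $r$ of fewer than $kn$ voters. Hence both $B$ and $Y$ have share at most $k'=k\frac{1+\eps}{1-\eps}$. We record four facts.
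\begin{itemize}
\item[(a)] If $i\notin B$, then $g_i\ge q_0$, since she ranks at least $r$ candidates above $b$.
\item[(b)] If $i\notin Y$, then $g_i\ge q-q_0$. Indeed, her top $r$ contains a candidate outside $K$, and therefore misses a member of $K_0$.
\item[(c)] If $i\notin B\cup Y$, then $g_i\ge q$, since that candidate outside $K$ is ranked above $b$.
\item[(d)] If $i\notin Y$ approves $a$, then $h_i\le q_0$, and so $g_i\ge D-q_0$. Otherwise her top $R-1$ would contain $K_0$, and her top $r$ would contain at least $r-(R-1-r)\ge(1-\eps)r$ members of $K_0$.
\end{itemize}
Put $u=(D-q)^+$, $w=(q_0-u)^+$, and $v=q-u-w$. Then $0\le w\le q_0$ and $0\le v\le q-q_0$. Let $e_i=2$ on $N_a$, $e_i=0$ on $N_b$, and $e_i=1$ otherwise. We claim that
\begin{equation}\label{eq:claim}
g_i\ge e_iu+w\,\one[i\notin B]+v\,\one[i\notin Y].
\end{equation}
If $e_iu=0$, this follows from (a)--(c). So let $u>0$, which means $D=q+u$. On $N_a$ and $N_\emptyset$, the claim follows from \eqref{eq:classes}. On $N_{ab}$, we always have $g_i\ge u$. This improves to $\max(u,q_0)=u+w$ outside $B$ by (a), to $u+q-q_0\ge u+v$ outside $Y$ by (d), and to $q=u+v+w$ outside both by (c). This proves \eqref{eq:claim}.

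The average of the $e_i$ is at least $1$, so $G\ge u+(1-k')(q-u)$. Also, $H\le q+(1-\sigma)u\le\varphi u+(q-u)$. Thus $H\le\lambda G$ for
\[
\lambda=\frac1{1-k'}=\varphi+\frac{2\eps}{1-\sqrt5\,\eps}\le\varphi+4\eps.
\]
In both cases, Lemma~\ref{lem:basic} gives the claimed distortion.
\end{proof}

\subsection{Distortion Lower Bound}
In contrast to Theorem~\ref{thm:nested}, a single round with few comparisons cannot approach distortion $3$. We first show that few comparisons leave most short stretches of a ranking unexamined. Fix an integer $s\ge2$ and the query strategy for one voter. Call a position in her ranking \emph{marked} if the candidate there was compared with one of the $s-1$ candidates directly above it.

\begin{lemma}\label{lem:marked}
Fix $\gamma\in(0,1)$, and suppose that the strategy makes $Q\le\frac\gamma4m\log_2m$ comparisons. For a uniformly random ranking, the probability that at least $\gamma m$ positions are marked tends to $0$ as $m\to\infty$.
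\end{lemma}
\begin{proof}
Let $M=\lceil\gamma m\rceil$. Given a ranking with at least $M$ marked positions, choose $M$ of them and one witnessing query for each. Record the $Q$ answers, the set of chosen queries, the rank difference in each chosen query, the set of chosen positions, and the order of the candidates in the other positions.

These data determine the ranking. The answers determine the queries, and the losers of the chosen queries are the candidates in the chosen positions. All other candidates can then be placed, and each loser is located from the higher-ranked winner of its query. Hence the probability is at most
\[
\frac{4^Qs^M2^m(m-M)!}{m!}\le\frac{m^{\gamma m/2}s^M2^m}{M!},
\]
which tends to $0$.
\end{proof}

\begin{theorem}\label{thm:nopoll-lower}
For every $\eps>0$, there are $n$ and $\alpha>0$ such that, for all large $m$, every one-round protocol with at most $\alpha m\log_2m$ comparisons per voter has distortion at least $4-\eps$ on instances with $n$ voters and $m$ candidates.
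\end{theorem}
\begin{proof}
Let $n=2s$, $\gamma=1/(8s^2)$, and $\alpha=\gamma/4$. Choose $t$ uniformly from $\{s,\dots,m-s\}$. Order $C$ uniformly at random and cut it into consecutive blocks $U,U',V,V'$ with $|U|=|V|=s$ and $|U\cup U'|=t$. The $s$ voters of the first group rank $U\succ U'\succ V\succ V'$, each using a different cyclic shift of $U$. The $s$ voters of the second group rank $V\succ V'\succ U\succ U'$, each using a different cyclic shift of $V$. A voter's \emph{window} is the set of positions of her third block.

Each single voter's ranking is uniform and independent of $t$. By Lemma~\ref{lem:marked}, her window contains a marked position with probability at most $2s\gamma+o(1)=\frac1{4s}+o(1)$. So for large $m$, there is a profile in which no window contains a marked position. In this profile, no voter has compared two candidates in her window. Reordering the windows therefore changes neither the answers nor the winner $a$. By symmetry, assume $a\in U\cup U'$.

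If $a\in U$, let $b$ be its cyclic predecessor in $U$, and let the second group rank $a$ last within $U$. If $a\in U'$, let $b$ be any member of $U$. Put $x_b=0$, $x=2$ on $U'\cup\{a\}$, and $x=1$ elsewhere. Every voter in the second group has $g_i\le1$ and $h_i=2$. Every voter in the first group who ranks $b$ above $a$ has $g_i\le1$ and $h_i=1$. At most one voter remains, and she has $g_i\le2$. By Lemma~\ref{lem:converse}, the distortion is at least $1+2\frac{3s-1}{2s+1}$, which exceeds $4-\eps$ for large $s$.
\end{proof}

\section{Conclusion and Open Questions}
The barrier of $2+\sqrt5$ for approval voting with a plurality poll depends on anonymity, since personal thresholds lower the distortion to about $4.155$. With a constant number of nested ballots, the distortion comes arbitrarily close to $3$. Without a poll, a linear number of comparisons still gives $2+\sqrt5+\eps$, but no longer anything below $4$.

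Two constants remain undetermined. The best distortion of Protocol~\ref{prot:one} in large electorates lies between $4$ and $3+2/\sqrt3$, and our lower bound does not cover cutoff rules other than thresholds. The best distortion with one round of $\mathcal O(m)$ comparisons lies between $4$ and $2+\sqrt5$. Can $4+\eps$ be achieved there? We also do not know whether two rounds of $\mathcal O(m)$ comparisons can give distortion exactly $3$. Finally, our results assume exact polls and voters who follow the protocol. In particular, the conjecture of \citet{FP} on sampled polls remains open.

\end{document}
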